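\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\vol{\mathrm{vol}}
\def\G{\mathrm{G}_n}
\def\one{\mathbf{1}}
\def\dd{\,\mathrm{d}}
\def\Mean#1#2#3{\mathcal{M}_{#1}^{\lambda}\left(#2,#3\right)}
\def\floor#1{\left\lfloor #1\right\rfloor}
\def\ceil#1{\left\lceil #1\right\rceil}
\numberwithin{equation}{section}

\begin{document}
\title[Smaller correction sets for the lattice point enumerator]{Smaller correction sets in Brunn-Minkowski type inequalities for the lattice point enumerator}
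\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iglesias, Yepes Nicol\'as and Zvavitch proved that the lattice point enumerator satisfies
\[
\G\bigl((1-\lambda)K+\lambda L+C\bigr)^{1/n}\geq(1-\lambda)\G(K)^{1/n}+\lambda\G(L)^{1/n}
\]
for all non-empty bounded $K,L\subset\R^n$ and all $\lambda\in(0,1)$ when $C$ is the cube $(-1,1)^n$, of volume $2^n$. We prove this inequality, and its Borell-Brascamp-Lieb versions, with an ellipsoid $C$ of volume $2^{n/2+o(n)}$. The exponent $n/2$ is best possible for ellipsoids, and no convex set of subexponential volume works.

In the multiplicative and Pr\'ekopa-Leindler versions we replace the cube by a convex subset of volume $n+1$, and we show that this is the exact minimum.
\end{abstract}

\maketitle

\section{Introduction and notation}

We work in $\R^n$ with the scalar product $\langle\cdot,\cdot\rangle$ and the Euclidean norm $\|\cdot\|$. The closed unit ball is $B_n$, Lebesgue measure is $\vol(\cdot)$, and we put $\kappa_n=\vol(B_n)$ and $\one=(1,\dots,1)$. The symbols $\inter M$, $\cl M$, $\conv M$, $\chi_{_M}$ and $|M|$ stand for the interior, closure, convex hull, characteristic function and cardinality of a set $M$. Sums of sets are Minkowski sums, and $\floor{\cdot}$ and $\ceil{\cdot}$ act on vectors coordinatewise. The letters $c,c_1,c_2,\dots$ denote positive absolute constants.

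The lattice point enumerator is $\G(M)=|M\cap\Z^n|$. Since the integer translates of $[0,1)^n$ tile $\R^n$, every Borel function $\phi\geq0$ and every Borel set $M$ satisfy
\begin{equation}\label{e:mean}
\int_{[0,1)^n}\sum_{z\in\Z^n}\phi(z-u)\dd u=\int_{\R^n}\phi,
\qquad
\int_{[0,1)^n}\G(u+M)\dd u=\vol(M).
\end{equation}

\medskip

The \emph{Brunn-Minkowski inequality} (see the survey \cite{G}) states that
\begin{equation}\label{e:BM}
\vol(M)^{1/n}\geq(1-\lambda)\vol(K)^{1/n}+\lambda\vol(L)^{1/n}
\end{equation}
whenever $\lambda\in(0,1)$ and $K,L,M$ are non-empty bounded Borel sets such that $M\supset(1-\lambda)K+\lambda L$. It fails when the volume is replaced by a counting measure, and there are two ways of repairing it. One may change the form of the bound, as Gardner and Gronchi \cite{GG} did for the cardinality of sumsets, or one may keep the bound and enlarge the sum, as in \cite{GT,HCIYN}. For the lattice point enumerator, the second route was taken by Iglesias, Yepes Nicol\'as and Zvavitch.

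Let us call a bounded set $C\subset\R^n$ \emph{admissible} if
\begin{equation}\label{e:adm}
\G\bigl((1-\lambda)K+\lambda L+C\bigr)^{1/n}\geq(1-\lambda)\G(K)^{1/n}+\lambda\G(L)^{1/n}
\end{equation}
for all non-empty bounded $K,L\subset\R^n$ and all $\lambda\in(0,1)$.

\begin{thm}[{\cite[Theorem~2.1]{IYZ}}]\label{t:IYZ}
The cube $(-1,1)^n$ is admissible.
\end{thm}

This result has since been extended to arbitrary non-negative coefficients \cite{ILY}, to $L_p$ combinations \cite{HCLY} and to logarithmic combinations \cite{HCL}. It is also a tool in the study of discrete Rogers-Shephard and Zhang type inequalities \cite{ALY,AS}. As far as we know, all versions of \eqref{e:adm} in the literature keep a cube, taken with respect to a basis of the lattice, as the correction set. For a fixed rational $\lambda$ with denominator $q$ the cube can be trimmed to $[-1+1/q,1-1/q]^n$ (see \cite[Theorem~2.3]{IYZ}), but for $K,L\subset\Z^n$ this counts exactly the same lattice points. The multiplicative inequality with $\lambda=1/2$ is better understood \cite{KL,GRST,HKS,Sl}, and we return to it in Section \ref{s:mult}.

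The best way of enlarging $(1-\lambda)K+\lambda L$ is asked for in \cite[Question~1.1]{IYZ}, and that paper shows that for $n=1$ no smaller interval can replace $(-1,1)$. We will see that in every dimension the cube has no proper admissible convex subset (Corollary \ref{c:cube}), so inclusion cannot tell whether a more economical correction exists. Volume can. By \eqref{e:mean}, $\vol(C)$ is the average number of lattice points that the correction attaches to one point of $(1-\lambda)K+\lambda L$. Like admissibility, it does not depend on the choice of a basis of $\Z^n$. This leads to the following problem.

\begin{question}\label{q:main}
How small can the volume of an admissible convex set be? How small can it be if the right-hand side of \eqref{e:adm} is replaced by the geometric mean?
\end{question}

\section{Main results}

Our answer to the first part of Question \ref{q:main} is that the volume $2^n$ in Theorem \ref{t:IYZ} can be reduced essentially to its square root, with no loss in the inequality.

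\begin{theorem}\label{t:ellipsoid}
For every $n\geq2$ there is an open origin-symmetric ellipsoid $E_n\subset\R^n$ with
\begin{equation}\label{e:volE}
\vol(E_n)\leq2^{n/2}\exp\bigl(c_1(n\log n)^{2/3}\bigr)
\end{equation}
such that, for all $\lambda\in(0,1)$ and all non-empty bounded sets $K,L\subset\R^n$,
\[
\G\bigl((1-\lambda)K+\lambda L+E_n\bigr)^{1/n}\geq(1-\lambda)\G(K)^{1/n}+\lambda\G(L)^{1/n}.
\]
The exponent $n/2$ is sharp: every admissible ellipsoid has volume at least $c_22^{n/2}/\sqrt n$.
\end{theorem}

The lower bound is proved in Section \ref{s:opt}, along with an exponential lower bound for arbitrary convex sets. The answer to the second part of Question \ref{q:main} is exactly $n+1$, in every dimension (Theorem \ref{t:mult}).

Theorem \ref{t:ellipsoid} has a functional form. For $a,b>0$ let $\Mean{p}{a}{b}=((1-\lambda)a^p+\lambda b^p)^{1/p}$, understood as a limit when $p\in\{0,\pm\infty\}$, and let $\Mean{p}{a}{b}=0$ if $ab=0$. The exponent $p/(np+1)$ is read as $-\infty$ for $p=-1/n$ and as $1/n$ for $p=\infty$. We recall the continuous result first.

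\begin{thm}[The Borell-Brascamp-Lieb inequality, \cite{Bo,BL}]\label{t:BBL}
Let $\lambda\in(0,1)$ and $-1/n\leq p\leq\infty$. If $f,g,h:\R^n\to\R_{\geq0}$ are integrable and $h((1-\lambda)x+\lambda y)\geq\Mean{p}{f(x)}{g(y)}$ for all $x,y\in\R^n$, then
\[
\int_{\R^n}h\geq\Mean{\frac{p}{np+1}}{\int_{\R^n}f}{\int_{\R^n}g}.
\]
\end{thm}

Given $h:\R^n\to\R_{\geq0}$ and $C\subset\R^n$, we write $h^C(z)=\sup_{u\in C}h(z-u)$.

\begin{theorem}\label{t:functional}
Let $C$ be the ellipsoid $E_n$, or any other admissible set. Let $\lambda\in(0,1)$, let $-1/n\leq p\leq\infty$ and let $K,L\subset\R^n$ be non-empty and bounded. If $f,g,h:\R^n\to\R_{\geq0}$ satisfy
\[
h((1-\lambda)x+\lambda y)\geq\Mean{p}{f(x)}{g(y)}\quad\text{for all }x\in K,\ y\in L,
\]
then, with $M=(1-\lambda)K+\lambda L+C$,
\begin{equation}\label{e:functional}
\sum_{z\in M\cap\Z^n}h^C(z)\geq\Mean{\frac{p}{np+1}}{\sum_{x\in K\cap\Z^n}f(x)}{\sum_{y\in L\cap\Z^n}g(y)}.
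\end{equation}
\end{theorem}

The case $C=(-1,1)^n$ is \cite[Theorem~2.2]{IYZ}. It is proved there by induction on the dimension, which relies on the product structure of the cube. We argue instead by rounding the points of $\R^n$ to the lattice at random.

A \emph{rounding kernel} for a full-rank lattice $\Lambda\subset\R^n$ is a Borel function $\rho:\R^n\to[0,1]$ such that $\sum_{z\in\Lambda}\rho(z-y)=1$ for every $y\in\R^n$. Its \emph{error} at $y$ is the random vector $\xi_y$ defined by
\[
\Prob(y+\xi_y=z)=\rho(z-y),\qquad z\in\Lambda.
\]
Both Theorem \ref{t:IYZ} and the ellipsoid $E_n$ come from the following criterion.

\begin{theorem}\label{t:criterion}
Let $C=-C\subset\R^n$ be bounded, open and convex, and let $P$ be a $\sigma$-compact convex set with $0\in P\subset C$. Suppose that some rounding kernel $\rho$ for $\Z^n$ vanishes outside $P$ and satisfies
\begin{equation}\label{e:criterion}
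\Prob(\xi_y\notin w+C)\leq\frac1{n+1}\quad\text{for all }y\in\R^n,\ w\in P.
\end{equation}
Then $C$ is admissible.
\end{theorem}

Theorem \ref{t:IYZ} is the case $P=[0,1)^n$, $\rho=\chi_{_P}$ and $C=P-P$, where the probability in \eqref{e:criterion} is zero. Our proof then amounts to thickening finite sets by cubes and applying \eqref{e:BM}, an idea that appears in \cite[Lemma~2.4]{GT} and \cite[Theorem~3.2]{IYZ}. The gain comes from tolerating a small probability of failure. If $P$ is a ball and $\xi_y$ is usually almost orthogonal to $w$, then $C$ may be close to $\sqrt2P$ rather than $2P$.

The difficulty is to keep \eqref{e:adm} exact in spite of the failures, and for this we use two thickenings at once. In the setting of Theorem \ref{t:criterion}, put $\eta=1/(n+1)$ and, for a non-empty finite set $X\subset\R^n$, define
\[
X^+=X-P,\qquad X^-=\{y\in X^+:\ y+P\subset X+C\}.
\]
These are bounded Borel sets, because $X^-$ is obtained from $X^+$ by removing the $\sigma$-compact set $(\R^n\setminus(X+C))-P$. Both contain $X$, since $0\in P\subset C$. Let
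\[
\Phi(X)=(1-\eta)\vol(X^+)^{1/n}+\eta\,\vol(X^-)^{1/n}.
\]

\begin{lemma}\label{l:sandwich}
Under the hypotheses of Theorem \ref{t:criterion}, every non-empty finite set $X\subset\R^n$ satisfies
\[
\G(X)^{1/n}\leq\Phi(X)\leq\G(X+C)^{1/n}.
\]
\end{lemma}

\begin{proof}
For a bounded set $S$ let
\[
\gamma_S(y)=\Prob(y+\xi_y\in S)=\sum_{z\in S\cap\Z^n}\rho(z-y).
\]
By \eqref{e:mean} we have $\int\rho=1$. Hence $\int\gamma_S=\G(S)$, and also $\vol(X^+)\geq\vol(P)\geq1$.

We begin with the second inequality. If $y\in X^-$ then $\gamma_{X+C}(y)=1$, because $\xi_y\in P$. If $y\in X^+$ then $y+w\in X$ for some $w\in P$, and \eqref{e:criterion} gives $\gamma_{X+C}(y)\geq1-\eta$. Integrating,
\begin{equation}\label{e:upper}
\G(X+C)\geq(1-\eta)\vol(X^+)+\eta\,\vol(X^-).
\end{equation}
The right-hand side is at least $\Phi(X)^n$, by the convexity of $t\mapsto t^n$.

We turn to the first inequality. If $y\notin X^+$ then $y+P$ misses $X$, so $\gamma_X(y)=0$. If $y\in X^+\setminus X^-$, there is $w\in P$ with $y+w\notin X+C$. As $C=-C$, the set $y+w+C$ misses $X$, and \eqref{e:criterion} gives $\gamma_X(y)\leq\eta$. Therefore
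\begin{equation}\label{e:lower}
\G(X)\leq\eta\,\vol(X^+)+(1-\eta)\vol(X^-),
\end{equation}
where the weights of \eqref{e:upper} have been interchanged. Set $s=\vol(X^-)/\vol(X^+)\in[0,1]$. From $s^{1/n}\geq s$, Bernoulli's inequality and $n\eta=1-\eta$, we obtain
\[
\frac{\Phi(X)^n}{\vol(X^+)}\geq\bigl(1-\eta(1-s)\bigr)^n\geq1-n\eta(1-s)=\eta+(1-\eta)s.
\]
Together with \eqref{e:lower}, this yields $\Phi(X)^n\geq\G(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Replace each of $K,L$ by the set of its lattice points, or by any one of its points if it contains no lattice point. This does not change the right-hand side of \eqref{e:adm} and does not increase the left-hand side. So we may suppose that $K$, $L$ and $X=(1-\lambda)K+\lambda L$ are finite.

Since $P$ is convex, $(1-\lambda)K^++\lambda L^+=X^+$. If $y_1\in K^-$, $y_2\in L^-$ and $w\in P$, the convexity of $C$ gives
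\[
(1-\lambda)y_1+\lambda y_2+w\in(1-\lambda)(K+C)+\lambda(L+C)=X+C,
\]
and thus $(1-\lambda)K^-+\lambda L^-\subset X^-$. Two applications of \eqref{e:BM} now show that $\Phi(X)\geq(1-\lambda)\Phi(K)+\lambda\Phi(L)$. By Lemma \ref{l:sandwich},
\[
\G(X+C)^{1/n}\geq\Phi(X)\geq(1-\lambda)\G(K)^{1/n}+\lambda\G(L)^{1/n}.\qedhere
\]
\end{proof}

Next we construct the kernel. The first step is to round a point to the vertices of a Delaunay simplex containing it. The geometric fact behind this is classical, and we include its short proof.

\begin{lemma}\label{l:Delaunay}
Let $\Lambda\subset\R^d$ be a lattice with $\Lambda+B_d=\R^d$. There is a rounding kernel for $\Lambda$ such that, for every $y$, the error $\xi_y$ has mean zero and takes its values in some translate of $B_d$. In particular, $\|\xi_y\|\leq2$ and $\E\|\xi_y\|^2\leq1$.
\end{lemma}

\begin{proof}
Fix $y\in\R^d$. The continuous function
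\[
\phi(a)=\min_{z\in\Lambda}\|z-a\|^2-\|y-a\|^2
\]
is at most $1-\|y-a\|^2$, so it attains its maximum at some point $a$. Let $S\subset a+B_d$ be the set of lattice points nearest to $a$. We claim that $y\in\conv S$. Otherwise there is $v$ with $\langle v,y-z\rangle>0$ for all $z\in S$. For small $t>0$ the lattice points nearest to $a+tv$ belong to $S$, and hence
\[
\phi(a+tv)=\phi(a)+2t\min_{z\in S}\langle v,y-z\rangle>\phi(a),
\]
a contradiction.

Enumerate the affinely independent subsets of $\Lambda$ that lie in a translate of $B_d$. By the claim and Carath\'eodory's theorem, their convex hulls cover $\R^d$. For $y$ in a fixed half-open fundamental parallelepiped of $\Lambda$, take the first of these sets whose convex hull contains $y$, and round $y$ to its points with probabilities equal to the barycentric coordinates of $y$. Extend this rule to $\R^d$ by lattice translations, and let $\rho(x)$ be the probability that $-x$ is rounded to $0$. This is a Borel function, and it is a kernel as in the statement.

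Finally, if $\xi_y$ takes values in $b+B_d$, then $0=\E\xi_y\in b+B_d$. So $\|\xi_y\|\leq2$ and $\E\|\xi_y\|^2\leq\E\|\xi_y-b\|^2\leq1$.
\end{proof}

To pass from averages to the tail bound \eqref{e:criterion}, we round independently in many blocks of coordinates. Recall Hoeffding's inequality \cite{Ho}: if $\zeta_1,\dots,\zeta_k$ are independent and $\zeta_j$ takes values in an interval of length $\ell_j$, then for $t>0$
\begin{equation}\label{e:Hoeffding}
\Prob\Bigl(\sum_j(\zeta_j-\E\zeta_j)\geq t\Bigr)\leq\exp\Bigl(-2t^2\Big/\sum_j\ell_j^2\Bigr).
\end{equation}

\begin{lemma}\label{l:blocks}
Let $n=d_1+\dots+d_k$ and let $\Lambda=\Lambda_1\times\dots\times\Lambda_k$, where each $\Lambda_j\subset\R^{d_j}$ is a lattice with $\Lambda_j+B_{d_j}=\R^{d_j}$. Put
\[
\varepsilon=\sqrt{8\log(n+2)/k},\qquad R=\sqrt{2k}\,(1+\varepsilon).
\]
If $\varphi$ is a linear map with $\varphi(\Lambda)=\Z^n$, then $\varphi(\inter RB_n)$ is admissible.
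\end{lemma}

\begin{proof}
Let $\rho_0$ be the product of the kernels that Lemma \ref{l:Delaunay} provides for $\Lambda_1,\dots,\Lambda_k$. At any point $y$, its error $\xi=(\xi^1,\dots,\xi^k)$ has independent blocks. Write $r^2=k(1+\varepsilon)$ and $\delta=e^{-k\varepsilon^2/8}=1/(n+2)$.

The variables $\|\xi^j\|^2$ lie in $[0,4]$ and have mean at most $1$. By \eqref{e:Hoeffding},
\begin{equation}\label{e:norm}
\Prob(\|\xi\|>r)\leq\delta.
\end{equation}
Let $w=(w^1,\dots,w^k)\in rB_n$. The variable $\langle\xi^j,w^j\rangle$ has mean zero and lies in an interval of length $2\|w^j\|$. Again by \eqref{e:Hoeffding},
\[
\Prob\bigl(-\langle\xi,w\rangle\geq\varepsilon r^2/2\bigr)\leq e^{-\varepsilon^2r^2/8}\leq\delta.
\]
Outside this event, $\|\xi\|\leq r$ implies $\|\xi-w\|^2<(2+\varepsilon)r^2\leq R^2$. Consequently,
\begin{equation}\label{e:cond}
\Prob\bigl(\|\xi-w\|\geq R\ \big|\ \|\xi\|\leq r\bigr)\leq\frac{\delta}{1-\delta}=\frac1{n+1}.
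\end{equation}

Now put $\rho_1=\rho_0\chi_{_{rB_n}}$ and $\rho(x)=\rho_1(x)/\sum_{z\in\Lambda}\rho_1(x+z)$. The denominator is $\Lambda$-periodic, and it is positive by \eqref{e:norm}. So $\rho$ is a rounding kernel for $\Lambda$, whose error is $\xi$ conditioned on $\|\xi\|\leq r$. By \eqref{e:cond}, Theorem \ref{t:criterion} applies to the kernel $\rho\circ\varphi^{-1}$, with $P=\varphi(rB_n)$ and $C=\varphi(\inter RB_n)$.
\end{proof}

The choice $k=n$ and $\Lambda_j=2\Z$ already gives an explicit result, to be compared with the circumradius $\sqrt n$ of the cube $(-1,1)^n$.

\begin{corollary}
The open Euclidean ball of radius $\sqrt{n/2}+2\sqrt{\log(n+2)}$ centered at the origin is admissible.
\end{corollary}

To make the volume small, we use thin coverings in the blocks.

\begin{proof}[Proof of the existence statement in Theorem \ref{t:ellipsoid}]
By a theorem of Rogers \cite{Ro}, $\R^d$ has a lattice covering by balls of density $O\bigl(d(\log d)^{\frac12\log_2(2\pi e)}\bigr)$. We only need that for every $d\geq1$ there is a lattice $\Lambda'\subset\R^d$ with $\Lambda'+B_d=\R^d$ and $\kappa_d/\det\Lambda'\leq c\,d^2$.

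Let $k=\lceil n^{2/3}(\log n)^{-1/3}\rceil\leq n$, and split $n$ into $k$ positive integers $d_j\leq(n+k)/k$. Choose such a lattice $\Lambda_j$ in each $\R^{d_j}$, and let $E_n$ be the admissible ellipsoid of Lemma \ref{l:blocks}. Stirling's formula gives
\[
c_3\,d^{-1/2}(2\pi e/d)^{d/2}\leq\kappa_d\leq(2\pi e/d)^{d/2},
\]
and so
\[
\det\Lambda=\prod_{j=1}^k\det\Lambda_j\geq(c_4n^3)^{-k}\left(\frac{2\pi ek}{n+k}\right)^{n/2}.
\]
It follows that
\[
\vol(E_n)=\frac{\kappa_nR^n}{\det\Lambda}
\leq2^{n/2}(1+\varepsilon)^n\Bigl(1+\frac kn\Bigr)^{n/2}(c_4n^3)^k
\leq2^{n/2}e^{n\varepsilon+c_5k\log n}.
\]
Both $n\varepsilon$ and $k\log n$ are $O((n\log n)^{2/3})$, which proves \eqref{e:volE}.
\end{proof}

We close the section with the passage from sets to functions. That such a passage is possible is a known principle: see \cite{MMRR,vH} for general results and \cite{Me} for the use of rearrangements. In our setting the argument is short.

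\begin{proof}[Proof of Theorem \ref{t:functional}]
We may suppose that $h^C$ is finite on $M\cap\Z^n$. Let $\phi\geq0$ be a function on a set of $N$ points, with values $\phi_1\geq\dots\geq\phi_N$. Define $\phi^*$ on $\R^n$ by $\phi^*(x)=\phi_j$ if $j-1\leq\kappa_n\|x\|^n<j$, and $\phi^*(x)=0$ if $\kappa_n\|x\|^n\geq N$. Then $\int\phi^*=\sum_j\phi_j$ and, for $s>0$,
\begin{equation}\label{e:rearr}
\phi^*(x)\geq s\quad\Longleftrightarrow\quad\kappa_n\|x\|^n<|\{\phi\geq s\}|.
\end{equation}
Let $f^*,g^*,h^*$ be obtained in this way from the restrictions of $f,g,h^C$ to $K\cap\Z^n$, $L\cap\Z^n$, $M\cap\Z^n$, respectively.

Take $x,y\in\R^n$ with $s=f^*(x)>0$ and $t=g^*(y)>0$, and consider
\[
A=\{a\in K\cap\Z^n:f(a)\geq s\},\qquad B=\{b\in L\cap\Z^n:g(b)\geq t\}.
\]
By \eqref{e:rearr} and the admissibility of $C$,
\[
\kappa_n^{1/n}\|(1-\lambda)x+\lambda y\|<(1-\lambda)|A|^{1/n}+\lambda|B|^{1/n}
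\leq\G\bigl((1-\lambda)A+\lambda B+C\bigr)^{1/n}.
\]
On $(1-\lambda)A+\lambda B+C\subset M$ we have $h^C\geq\Mean{p}{s}{t}$. Hence \eqref{e:rearr} gives $h^*((1-\lambda)x+\lambda y)\geq\Mean{p}{f^*(x)}{g^*(y)}$, which is also trivially true when $f^*(x)g^*(y)=0$. Theorem \ref{t:BBL} for $f^*,g^*,h^*$ is precisely \eqref{e:functional}.
\end{proof}

\section{Optimality of the correction sets}\label{s:opt}

All the obstructions in this section come from letting $\lambda$ tend to zero.

\begin{lemma}\label{l:limit}
If $C$ is admissible and $U\subset\R^n$ is non-empty, bounded and open, then
\[
\G(U+C)\geq\bigl(1+\vol(U)^{1/n}\bigr)^n=\vol(U)\bigl(1+\vol(U)^{-1/n}\bigr)^n.
\]
\end{lemma}

\begin{proof}
Use \eqref{e:adm} with $K=\{0\}$ and $L=\lambda^{-1}U$. Since $U$ is open, $\liminf_{\lambda\to0}\lambda^n\G(\lambda^{-1}U)\geq\vol(U)$.
\end{proof}

Taking for $U$ the translates of an arbitrarily small ball and using \eqref{e:mean}, we see that $\vol(\cl C)\geq1$. The lemma also explains why Theorem \ref{t:ellipsoid} has to look outside the cube.

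\begin{corollary}\label{c:cube}
Every admissible set $C\subset(-1,1)^n$ is dense in $(-1,1)^n$. In particular, no proper convex subset of $(-1,1)^n$ is admissible.
\end{corollary}

\begin{proof}
Otherwise, after changing the signs of some coordinates, $C$ misses a non-empty open set $V\subset(0,1)^n$. For $m\in\N$ let
\[
U=\bigl((0,m)^n\setminus[m-1,m]^n\bigr)\cup(m\one-V),
\]
so that $\vol(U)=m^n-1+\vol(V)\leq m^n$. The lattice points of $U+C$ lie in $\{0,\dots,m\}^n\setminus\{m\one\}$. By Lemma \ref{l:limit},
\[
(m+1)^n-1\geq\bigl(m^n-1+\vol(V)\bigr)(1+1/m)^n.
\]
This says that $(1-\vol(V))(1+1/m)^n\geq1$, which fails for large $m$.
\end{proof}

Averaging over translations turns Lemma \ref{l:limit} into a statement about volumes alone.

\begin{lemma}\label{l:average}
Let $C$ be compact and admissible, let $D$ be non-empty, bounded and open, and let $T$ be a bounded Borel set. If
\[
\beta=\frac1{\vol(D)}\int_D\min\bigl\{1,\vol\bigl((x+C)\setminus T\bigr)\bigr\}\dd x,
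\]
then $\vol(T)\geq(1-\beta)\bigl(1+\vol(D)^{1/n}\bigr)^n$.
\end{lemma}

\begin{proof}
For $u\in[0,1)^n$, let $D_u$ consist of those $x\in D$ for which $u+((x+C)\setminus T)$ contains no lattice point. It is obtained from $D$ by removing the compact sets $z-u-C$, $z\in\Z^n\setminus(u+T)$, which form a locally finite family. So $D_u$ is open. All lattice points of $u+D_u+C$ lie in $u+T$, and Lemma \ref{l:limit} gives
\[
\G(u+T)\geq\vol(D_u)\bigl(1+\vol(D)^{-1/n}\bigr)^n,
\]
trivially so if $D_u$ is empty. We integrate over $u$. By \eqref{e:mean} the left-hand side becomes $\vol(T)$. Also by \eqref{e:mean}, for fixed $x\in D$ the set $\{u:x\notin D_u\}$ has measure at most $\min\{1,\vol((x+C)\setminus T)\}$. Hence $\int\vol(D_u)\dd u\geq(1-\beta)\vol(D)$, and the result follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:ellipsoid}]
Let $C$ be an admissible ellipsoid, which we may take closed. Write $C=x_0+rE$, where $E$ is origin-symmetric with $\vol(E)=1$, so that $r\geq1$. In this proof, norms and scalar products refer to the Euclidean structure with unit ball $E$. Put
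\[
b=n^{-1/n},\qquad a=\sqrt{r^2-b^2},\qquad R^2=n^2+2an+r^2=(n+a)^2+b^2,
\]
and take $D=\inter nE$ and $T=x_0+RE$.

Let $x=s\theta\in D$, with $\|\theta\|=1$ and $0\leq s<n$. If $v\in rE$ and $\|x+v\|>R$, then $\langle v,\theta\rangle>a$, and so $\|v-a\theta\|^2\leq r^2-a^2=b^2$. Thus $(x+C)\setminus T$ lies in a translate of $bE$, whose volume is $1/n$. Lemma \ref{l:average} yields $R^n\geq(1-1/n)(n+1)^n$, whence
\[
n+a+\frac1{2n}\geq R\geq\Bigl(1-\frac1{n(n-1)}\Bigr)(n+1)\geq n+1-\frac3n.
\]
Therefore $a^2\geq2a-1\geq1-8/n$. As $b^2\geq1-2(\log n)/n$, we arrive at
\[
r^2\geq2\Bigl(1-\frac{4+\log n}{n}\Bigr).
\]
This gives $\vol(C)=r^n\geq c_22^{n/2}/\sqrt n$ for large $n$. The remaining dimensions are covered by $r\geq1$, after decreasing $c_2$.
\end{proof}

For general convex sets the volume must still grow exponentially.

\begin{theorem}\label{t:exp}
For all sufficiently large $n$, every admissible convex set $C\subset\R^n$ satisfies $\vol(C)\geq e^{c_6n}$.
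\end{theorem}

\begin{proof}
We may take $C$ closed. Let $x_0$ be its centroid, and put $C_0=C-x_0$, $N=\vol(C)\geq1$ and $q=\max\{2,\log N\}$. We may suppose that $q\leq n$. Let $\Gamma$ be the $L_q$ centroid body of $C_0$, that is, the convex body with support function
\[
h_\Gamma(\theta)=\Bigl(\frac1N\int_{C_0}|\langle v,\theta\rangle|^q\dd v\Bigr)^{1/q}.
\]
Paouris \cite{Pa} proved that $\vol(\Gamma)^{1/n}\leq c\sqrt{q/n}\,L_CN^{1/n}$ for $2\leq q\leq n$, where $L_C$ is the isotropic constant of $C$. Klartag and Lehec \cite{KL2} proved that $L_C$ is bounded by an absolute constant. Since $N\leq e^n$, we get
\begin{equation}\label{e:Paouris}
\vol(\Gamma)^{1/n}\leq c_7\sqrt{q/n}.
\end{equation}

Choose a polytope $Q$ with $\Gamma\subset Q\subset2\Gamma$. Let $h_Q$ be its support function, $F_i$ its facets and $\theta_i$ their outer unit normals. For $s>0$ set
\[
\psi_i(s)=\min\bigl\{1,\vol(\{v\in C_0:\langle v,\theta_i\rangle>s\})\bigr\}.
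\]
By Markov's inequality and $N\leq e^q$, we have $\psi_i(s)\leq\min\{1,(e\,h_Q(\theta_i)/s)^q\}$. Hence $\int_0^\infty\psi_i\leq2e\,h_Q(\theta_i)$. Moreover, $\psi_i(s)=0$ for $s>\diam C$.

We apply Lemma \ref{l:average} to $D=\inter tQ$ and $T=x_0+tQ$, and let $t\to\infty$. With $s_i(x)=t\,h_Q(\theta_i)-\langle x,\theta_i\rangle$, the integrand defining $\beta$ is at most $\sum_i\psi_i(s_i(x))$. The section $\{x\in tQ:s_i(x)=s\}$ has $(n-1)$-dimensional volume $(1+o(1))t^{n-1}\vol_{n-1}(F_i)$, uniformly for $0\leq s\leq\diam C$. So
\[
\beta\leq\frac{2e+o(1)}{t\,\vol(Q)}\sum_ih_Q(\theta_i)\vol_{n-1}(F_i)=\frac{2en+o(1)}{t}.
\]
The lemma reads $1\geq(1-\beta)\bigl(1+t^{-1}\vol(Q)^{-1/n}\bigr)^n$. Comparing the terms of order $1/t$, we find $\vol(Q)^{1/n}\geq1/(2e)$, and thus $\vol(\Gamma)^{1/n}\geq1/(4e)$. By \eqref{e:Paouris}, $q\geq c_6n$. For large $n$ this forces $q=\log N$, and the proof is complete.
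\end{proof}

\begin{remark}\label{r:p}
The results of this section use \eqref{e:adm} only for sets $K,L$ that contain lattice points. For such sets, \eqref{e:adm} follows from \eqref{e:functional} for any single $p\neq0$: take the constant functions $f=\G(K)^{1/(np)}$, $g=\G(L)^{1/(np)}$ and $h=\Mean{p}{f}{g}$. So the same obstructions apply to \eqref{e:functional} for each $p\neq0$.
\end{remark}

The bound \eqref{e:volE} is smaller than $2^n$ only in high dimensions, and for convex sets other than ellipsoids our two bounds have different bases. We leave the following open.

\begin{question}
Let $v_n$ be the infimum of the volumes of admissible convex sets in $\R^n$. Does $v_n^{1/n}$ tend to $\sqrt2$? Is $v_n<2^n$ for every $n\geq2$?
\end{question}

\section{Relations with multiplicative inequalities}\label{s:mult}

Remark \ref{r:p} leaves out the Pr\'ekopa-Leindler case $p=0$, whose geometric form is
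\begin{equation}\label{e:mult}
\G\bigl((1-\lambda)K+\lambda L+C\bigr)\geq\G(K)^{1-\lambda}\G(L)^\lambda.
\end{equation}
For the volume, the multiplicative inequality is equivalent to \eqref{e:BM} by homogeneity. For $\G$ it turns out to need a far smaller correction. The closest earlier result is due to Klartag and Lehec for $n=1$, and to Halikias, Klartag and Slomka in general.

\begin{thm}[\cite{KL,HKS}]\label{t:HKS}
If $f,g,h,k:\Z^n\to\R_{\geq0}$ satisfy
\[
f(x)g(y)\leq h\left(\floor{\tfrac{x+y}2}\right)k\left(\ceil{\tfrac{x+y}2}\right)\quad\text{for all }x,y\in\Z^n,
\]
then $\bigl(\sum f\bigr)\bigl(\sum g\bigr)\leq\bigl(\sum h\bigr)\bigl(\sum k\bigr)$, the sums being over $\Z^n$.
\end{thm}

This gives \eqref{e:mult} for $\lambda=1/2$ with $C=(-1,0]^n\cup[0,1)^n$. The version for general $\lambda$ in \cite{HKS} keeps equal weights on $f$ and $g$ and involves two different convex combinations of $x$ and $y$, so it is not of the form \eqref{e:mult}. To treat all $\lambda$, we use the open convex polytope
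\[
Z_n=\bigl\{x\in(-1,1)^n:\ |x_i-x_j|<1\text{ for all }i,j\bigr\}.
\]
Its volume is $n+1$. Indeed, put $x_0=0$. For each $j\in\{0,\dots,n\}$, the unimodular map $x\mapsto(x_i-x_j)_{i\neq j}$ sends the part of $Z_n$ where $x_j=\min_{0\leq i\leq n}x_i$ onto $[0,1)^n$.

\begin{theorem}\label{t:mult}
Let $\lambda\in(0,1)$ and let $K,L\subset\R^n$ be non-empty and bounded. If $f,g,h:\R^n\to\R_{\geq0}$ satisfy $h((1-\lambda)x+\lambda y)\geq f(x)^{1-\lambda}g(y)^\lambda$ for all $x\in K$, $y\in L$, then, with $M=(1-\lambda)K+\lambda L+Z_n$,
\begin{equation}\label{e:PL}
\sum_{z\in M\cap\Z^n}h^{Z_n}(z)\geq\Bigl(\sum_{x\in K\cap\Z^n}f(x)\Bigr)^{1-\lambda}\Bigl(\sum_{y\in L\cap\Z^n}g(y)\Bigr)^\lambda.
\end{equation}
In particular, \eqref{e:mult} holds with $C=Z_n$.

The volume $n+1$ is sharp: if a bounded set $C$ satisfies \eqref{e:mult} for all such $K$, $L$ and $\lambda$, then $\vol(\cl C)\geq n+1$.
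\end{theorem}

Since $Z_n\subset(-1,1)^n$, this strengthens the case $p=0$ of \cite[Theorem~2.2]{IYZ} in every dimension $n\geq2$.

We follow the scheme of the transport proofs of Theorem \ref{t:HKS} by Gozlan, Roberto, Samson and Tetali \cite{GRST} and by Slomka \cite{Sl}: monotone coupling, Knothe's induction and duality. The new ingredients are rounding after one uniform shift, common to all coordinates, and the formula below. We write $H(V)=-\sum_v\Prob(V=v)\log\Prob(V=v)$ for the Shannon entropy.

\begin{lemma}\label{l:formula}
Let $V:(0,1)\to\Z$ be non-decreasing and bounded, regarded as a random variable with respect to Lebesgue measure. Then
\[
H(V)=\iint_{0<r<s<1}\frac{\min\{1,V(s)-V(r)\}}{s-r}\dd r\dd s.
\]
\end{lemma}

\begin{proof}
The level sets of $V$ are intervals, of lengths $p_j$, say. For $u\in(0,1)$, the set of $r\in(0,1-u)$ with $V(r+u)\neq V(r)$ has measure
\[
1-u-\sum_j\max\{p_j-u,0\}=\sum_j\min\{p_j,u\}-u.
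\]
Dividing by $u$ and integrating over $(0,1)$ gives $\sum_j(p_j-p_j\log p_j)-1=H(V)$.
\end{proof}

\begin{lemma}\label{l:entropy}
Any two finitely supported probability measures on $\Z^n$ have a coupling $(X,Y)$ such that, for every $\lambda\in(0,1)$, the random vectors $W_t=\floor{(1-\lambda)X+\lambda Y+t\one}$ satisfy
\begin{equation}\label{e:entropy}
\int_0^1H(W_t)\dd t\geq(1-\lambda)H(X)+\lambda H(Y).
\end{equation}
\end{lemma}

For $\lambda=1/2$, the vector $W_t$ is the floor of $(X+Y)/2$ when $0\leq t<1/2$ and its ceiling when $1/2\leq t<1$. In that case \eqref{e:entropy} is the entropy inequality of \cite{GRST,Sl}.

\begin{proof}
Let $n=1$, and take for $X,Y:(0,1)\to\Z$ the quantile functions of the two measures. Then $X$, $Y$ and each $W_t$ are non-decreasing. Fix $r<s$ and write $\Delta V=V(s)-V(r)$. For real numbers $a\leq b$, the set of $t\in[0,1)$ with $\floor{a+t}\neq\floor{b+t}$ has measure $\min\{1,b-a\}$. By the concavity of $\min\{1,\cdot\}$,
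\[
\begin{split}
\int_0^1\min\{1,\Delta W_t\}\dd t&=\min\{1,(1-\lambda)\Delta X+\lambda\Delta Y\}\\
&\geq(1-\lambda)\min\{1,\Delta X\}+\lambda\min\{1,\Delta Y\}.
\end{split}
\]
We divide by $s-r$, integrate, and use Lemma \ref{l:formula} to get \eqref{e:entropy}.

For $n>1$ we use induction, and denote by a prime the first $n-1$ coordinates. Couple $X'$ and $Y'$ according to the induction hypothesis. Given $(X',Y')=(x',y')$, couple the law of $X_n$ given $X'=x'$ and the law of $Y_n$ given $Y'=y'$ as in the case $n=1$. Then $X$ and $Y$ have the prescribed laws. Since $W_t'$ is a function of $(X',Y')$, the chain rule gives
\[
H(W_t)=H(W'_t)+H(W_{t,n}\mid W'_t)\geq H(W'_t)+H(W_{t,n}\mid X',Y').
\]
After integration in $t$, the first term on the right is at least $(1-\lambda)H(X')+\lambda H(Y')$. The second is at least $(1-\lambda)H(X_n\mid X')+\lambda H(Y_n\mid Y')$. Adding these bounds yields \eqref{e:entropy}.
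\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
Let $F$ and $G$ be the two sums on the right of \eqref{e:PL}, and let $\Sigma$ be the one on the left. We may suppose that $F,G>0$ and $\Sigma<\infty$. Apply Lemma \ref{l:entropy} to the laws $f/F$ on $K\cap\Z^n$ and $g/G$ on $L\cap\Z^n$. Then
\begin{equation}\label{e:FG}
H(X)+\E\log f(X)=\log F,\qquad H(Y)+\E\log g(Y)=\log G.
\end{equation}
For $t\in[0,1)$ we have
\[
W_t-\bigl((1-\lambda)X+\lambda Y\bigr)\in(t-1,t]^n\subset Z_n.
\]
So $W_t\in M\cap\Z^n$ and $h^{Z_n}(W_t)\geq f(X)^{1-\lambda}g(Y)^\lambda>0$. By Jensen's inequality,
\[
\begin{split}
\log\Sigma&\geq H(W_t)+\E\log h^{Z_n}(W_t)\\
&\geq H(W_t)+(1-\lambda)\E\log f(X)+\lambda\E\log g(Y).
\end{split}
\]
Integrating in $t$ and using \eqref{e:entropy} and \eqref{e:FG}, we obtain \eqref{e:PL}. The choice $f=g=h=1$ gives \eqref{e:mult}.

\smallskip

For the last assertion we may suppose that $C$ is compact. By \eqref{e:mean}, it suffices to show that $S=(x+C)\cap\Z^n$ has at least $n+1$ points for every $x\in\R^n$. Suppose that $|S|\leq n$. Unimodular linear maps preserve the hypothesis on $C$, so we may assume that all points of $S$ have the same last coordinate. By compactness there is $\varepsilon\in(0,1)$ with $(x+2\varepsilon B_n+C)\cap\Z^n=S$. For $m\in\N$ let
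\[
\lambda=\frac{\varepsilon}{m\sqrt n},\qquad K=\{1,\dots,m\}^{n-1}\times\{0\},\qquad L=\lambda^{-1}(x+\varepsilon B_n).
\]
Then $(1-\lambda)K+\lambda L\subset K+x+2\varepsilon B_n$. Hence the left-hand side of \eqref{e:mult} is at most $|K+S|\leq(m+b)^{n-1}$, where $b\geq0$ does not depend on $m$. On the other hand, $L$ is a ball of radius $m\sqrt n$, so $\G(L)\geq m^n$. Thus \eqref{e:mult} gives $(m+b)^{n-1}\geq m^{n-1+\lambda}$, and taking logarithms,
\[
\frac{(n-1)b}{m}\geq\frac{\varepsilon\log m}{m\sqrt n}.
\]
This is false for large $m$.
\end{proof}

\end{document}
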